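# Quantum-Limited Purity Characterization of Photon-Pair Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-photon protocols require heralded photons whose purity $P$ is close to one, but the small difference $1-P$ is difficult to measure. We describe a stimulated-emission technique that obtains it, including the effect of the joint spectral phase, from total signal power alone. Two random seeds are superposed, and one step of feedback makes their stimulated fields nearly cancel. We prove four results: i) the technique reaches relative error $\epsilon$ in $1-P$ with $O(\epsilon^{-2})$ seed settings, for any number of spectral modes; ii) its cost in pump pulses and seed photons is optimal up to a constant among all adaptive quantum strategies; iii) for bright seeds, a variant attains the quantum Cramér–Rao bound for idler seeding up to a factor that tends to one at low gain; and iv) without feedback, low-gain schemes based on coherent seeds, linear optics and photon counting cannot reach the optimal scaling. The technique also yields the two-source Hong-Ou-Mandel visibility.

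## 1. Introduction to Purity Characterization

Photons heralded from spontaneous parametric downconversion (SPDC) or four wave mixing interfere well only if their spectral state is nearly pure. Zielnicki et al. [1] compared six ways of testing this. Stimulated emission [2] had by far the best scaled signal-to-noise ratio, but as implemented it gave only the joint spectral intensity (JSI), and hence only an upper bound on the purity. The correlation function $g^{(2)}$ [3] and two-source Hong-Ou-Mandel (HOM) interference included the joint phase, but relied on rare two-pair events.

The joint phase can be recovered from stimulated emission by interferometry [4,5], and individual Schmidt modes can be found by feeding the measured output field back into the seed [6,7]. These methods reconstruct whole spectral functions. Meanwhile, engineered sources have reached JSI-implied impurities below one percent [8], so the cost of resolving a small impurity has become important.

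For unseeded photons measured one at a time, the cost of estimating the purity was recently settled. A small additive error $\epsilon$ in dimension $d$ takes $\Theta(\max\{\epsilon^{-2},\sqrt d/\epsilon\})$ photons, even with adaptive measurements [9,10]. For seeded devices, Nair, Tham and Gu [11] found the quantum limit for sensing a single amplifier gain, and showed that seed photons and input modes are interchangeable resources. To our knowledge, neither the limit for the purity of a source with unknown modes nor a technique that reaches it has been given.

In this work we provide both. The rest of this section defines the model and a common figure of merit. Section 2 describes the technique and bounds its error. Section 3 derives the limits on competing techniques, and the conclusions compare them. All results are theoretical.

### 1.1. A Simple Model

Suppose that each arm is described by $d\ge2$ frequency bins, and that the pump is fixed and undepleted. Up to linear propagation, one pump pulse applies the unitary

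$$
\exp\Big[\sum_{j=1}^d r_j(\hat a_j^\dagger\hat b_j^\dagger-\hat a_j\hat b_j)\Big],
$$

where $\hat a_j$ and $\hat b_j$ are the unknown signal and idler Schmidt modes. Both outputs then pass through a transmission $\eta$, which includes the detector efficiency. We write

$$
\mu_j=\sinh^2r_j,\qquad \mu=\sum_j\mu_j,\qquad \lambda_j=\mu_j/\mu,\qquad g=\eta\mu .
$$

If $v_j\in\mathbb C^d$ are the idler mode functions, then $\rho=\sum_j\lambda_jv_jv_j^\dagger$ is the heralded state at low gain. Its purity $P=\mathrm{Tr}\rho^2$ is the inverse Schmidt number, and equals $g^{(2)}-1$ at any gain [3]. We call $\Delta=1-P$ the impurity.

Now seed the idler with a coherent pulse of amplitude $\alpha\in\mathbb C^d$. The detected signal modes are independent displaced thermal states, with thermal occupation $\eta\mu_j$ and coherent occupation $\eta\mu_j|v_j^\dagger\alpha|^2$. A mode with thermal and coherent occupations $n_{\rm th}$ and $n_{\rm c}$ has number variance $n_{\rm th}(1+n_{\rm th})+n_{\rm c}(1+2n_{\rm th})$. The total signal count $C$ therefore satisfies

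$$
\langle C\rangle=g\,(1+\alpha^\dagger\rho\,\alpha),\qquad \mathrm{Var}\,C\le(1+2g)\langle C\rangle. \tag{1}
$$

### 1.2. A Common Figure of Merit

We assume that the brightness is known to within a factor of two: $\mu_0/2\le\mu\le2\mu_0$, with $\mu_0\le1/2$. Let $g_0=\eta\mu_0$. Consider a technique that uses $N$ pump pulses and, for every such source, injects at most $E$ seed photons on average. We define its *exposure* as

$$
M=g_0\,(N+E/d). \tag{2}
$$

By Eq. 1, this is the nominal number of signal counts for a seed spread evenly over all modes. It places seeded and unseeded techniques on the same scale.

Fix $0<\delta,\epsilon\le1/4$. A *$(\delta,\epsilon)$-measurement* is one that returns, for every source, an estimate with

$$
|\hat\Delta-\Delta|\le\epsilon\max\{\Delta,\delta\} \tag{3}
$$

with probability at least $2/3$. Thus $\epsilon$ is the relative error, and $\delta$ is the smallest impurity at which it is guaranteed. Our main result is that the least exposure of such a measurement is

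$$
M=\Theta\!\left(\frac1{\delta\epsilon^2}\right). \tag{4}
$$

The constants are absolute when only the idler is seeded. If both arms may be seeded, the same law holds for $\eta$ bounded away from one.

## 2. Measuring the Purity with a Dark Seed

### 2.1. Overview of the Measurement

A factorable source emits into one signal mode, whatever the seed. The fields stimulated by any two seeds are then proportional, so some superposition of the seeds stimulates nothing. We call this superposition a *dark seed*. For a correlated source the cancellation is incomplete, and the remaining power measures the impurity. The superposition is formed in a pulse shaper, so no spectrometer, reference beam or phase lock between pump and seed is needed.

Two ingredients are borrowed from other settings. Random probes are a standard way of estimating traces and purities [12,13], and aligning a measurement with a preliminary Bloch vector is familiar from adaptive qubit estimation [14,15]. The closest optical technique is the seed feedback of Refs. [6,7], which converges to a bright Schmidt mode. Here the feedback adjusts only two real parameters, and no Schmidt mode is ever learned.

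We treat two sources $\rho$ and $\rho'$ driven by the same seeds, and in this section set

$$
\Delta=1-\mathrm{Tr}\rho\rho'.
$$

At low gain this is one minus their HOM visibility, provided that the seeds are identical when referred to the plane where the photons would interfere. For a purity measurement, the same source is used twice and $\rho'=\rho$.

### 2.2. Random Seed Pairs

Let $x,y\in\mathbb C^d$ have entries of unit modulus with independent uniform phases, so that $\langle xx^\dagger\rangle=\langle yy^\dagger\rangle=\mathbb 1$. Define

$$
G=\begin{pmatrix}x^\dagger\rho x&x^\dagger\rho y\\ y^\dagger\rho x&y^\dagger\rho y\end{pmatrix}=\tfrac12(t\,\mathbb 1+\mathbf s\cdot\boldsymbol\sigma),
$$

where $\boldsymbol\sigma$ denotes the Pauli matrices, and define $G'$ likewise. For a unit vector $w\in\mathbb C^2$ with Bloch vector $\mathbf e$, the seed shape $z=w_1x+w_2y$ has $\|z\|^2\le2d$ and gives

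$$
z^\dagger\rho z=\tfrac12(t+\mathbf s\cdot\mathbf e).
$$

Thus $t$ and $\mathbf s$ can be found from power measurements, like Stokes parameters. The combination we need is

$$
J=\tfrac14(tt'-\mathbf s\cdot\mathbf s')=\tfrac12\,\psi^\dagger(\rho\otimes\rho')\psi,\qquad \psi=x\otimes y-y\otimes x. \tag{5}
$$

Both expressions equal $(\mathrm{Tr}G\,\mathrm{Tr}G'-\mathrm{Tr}GG')/2$. On averaging the second, each direct term gives $1/2$ and each cross term gives $-\mathrm{Tr}\rho\rho'/2$. Hence $\langle J\rangle=\Delta$.

To bound the fluctuations, we use the fact that every positive semidefinite matrix $B$ satisfies

$$
\langle(x^\dagger Bx)^l\rangle\le l!\,(\mathrm{Tr}B)^l,\qquad l=1,2,\dots \tag{6}
$$

For $B=vv^\dagger$, phase averaging gives the multinomial expansion of $\|v\|^{2l}$ with each coefficient squared, and no coefficient exceeds $l!$. The general case follows by convexity.

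By Eq. 5, $J$ is a positive semidefinite form in $x$ at fixed $y$, and its average over $x$ is such a form in $y$. Applying Eq. 6 twice gives

$$
\langle J\rangle=\Delta,\qquad \langle J^2\rangle\le4\Delta^2. \tag{7}
$$

The sampling noise is therefore proportional to the impurity itself and does not grow with $d$.

### 2.3. Dark-Seed Technique

A *reading* consists of one pulse seeded with $\alpha=\sqrt n\,z$ and one unseeded pulse. Let $Y$ be the difference of their counts divided by $gn$. Since $g\le1$, Eq. 1 gives

$$
\langle Y\rangle=I\equiv z^\dagger\rho z,\qquad \mathrm{Var}\,Y\le\frac Ik+\frac1{k^2}+\chi^2I^2,\qquad k=\frac{gn}3, \tag{8}
$$

with $\chi=0$. We keep the last term to allow for fractional technical noise $\chi$ that is independent between readings. For two sources we use the smaller value of $k$.

A *Stokes measurement* consists of six readings, at the directions $\pm\mathbf e_1,\pm\mathbf e_2,\pm\mathbf e_3$ of an orthonormal frame. It gives the estimates $\hat s_a=Y(\mathbf e_a)-Y(-\mathbf e_a)$. One round of the technique is as follows.

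1. Draw $x$ and $y$, and make a Stokes measurement on each source in a fixed frame.
2. Rotate the frame so that $\mathbf e_3$ points along the sum of the two estimated vectors, choosing any frame if the sum vanishes. The setting $-\mathbf e_3$ is the dark seed.
3. Make a fresh Stokes measurement on each source in the new frame.

Writing $Y_\pm=Y(\pm\mathbf e_3)$, we use only the readings of step 3 to form

$$
D=\tfrac12(Y_+Y'_-+Y_-Y'_+)-\tfrac14(\hat s_1\hat s'_1+\hat s_2\hat s'_2). \tag{9}
$$

The first term multiplies bright and dark powers. The second removes the leakage caused by imperfect alignment. We will show that, for all $\rho$ and $\rho'$ and for $k\ge4$,

$$
\langle D\rangle=\Delta,\qquad \mathrm{Var}\,D\le3(\Delta+\xi)^2,\qquad \xi=\frac3k+22\chi^2. \tag{10}
$$

A bright reading has fractional noise of order $k^{-1/2}+\chi$. The noise floor $\xi$ is of the order of its *square*.

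#### 2.3.1. Noise in One Round

First hold $x$, $y$ and the new frame fixed. Let $p,q,p',q'$ be the means of $Y_+,Y_-,Y'_+,Y'_-$, so that $p=(t+s_3)/2$ and $q=(t-s_3)/2$. The readings are independent, so $D$ has conditional mean $J$ in every frame. Eq. 7 then gives $\langle D\rangle=\Delta$.

Define

$$
H=G+G',\qquad T=t+t',\qquad \mathbf S=\mathbf s+\mathbf s',\qquad V=\frac Tk+\frac4{k^2}+\chi^2T^2.
$$

By Eq. 8, the variances of the four readings along any one axis sum to at most $V$. For independent variables,

$$
\mathrm{Var}(XX')=\langle X\rangle^2\mathrm{Var}X'+\langle X'\rangle^2\mathrm{Var}X+\mathrm{Var}X\,\mathrm{Var}X'.
$$

For the product $Y_+Y'_-$, the first two terms are at most

$$
pq'\Big(\frac{p+q'}k+2\chi^2pq'\Big)+\frac{p^2+q'^2}{k^2}\le pq'V+\frac{p^2+q'^2}{k^2}.
$$

The product $Y_-Y'_+$ is treated in the same way, and the two products of variances sum to at most $V^2/4$. Since $T^2/k^2\le V^2$, the first term of Eq. 9 has variance at most

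$$
\tfrac14(pq'+qp')V+\tfrac5{16}V^2.
$$

Positivity of $G$ gives $s_1^2+s_2^2\le4pq$, and similarly for $G'$. The second term of Eq. 9 therefore has variance at most

$$
\tfrac1{16}\sum_{a=1,2}\big[(s_a^2+s_a'^2)V+\tfrac14V^2\big]\le\tfrac14(pq+p'q')V+\tfrac1{32}V^2.
$$

The two terms use different readings, so their variances add. Moreover $(p+p')(q+q')=\det H+|\mathbf S_\perp|^2/4$, where $\mathbf S_\perp$ is the part of $\mathbf S$ perpendicular to $\mathbf e_3$. Thus

$$
\mathrm{Var}(D\,|\,x,y,\text{frame})\le\tfrac14V\big(\det H+\tfrac14|\mathbf S_\perp|^2\big)+\tfrac{11}{32}V^2.
$$

The feedback enters at this point. The estimate $\hat{\mathbf S}$ from step 1 has no perpendicular part, so $|\mathbf S_\perp|\le|\hat{\mathbf S}-\mathbf S|$. The mean square of this error is at most $3V$. Averaging over step 1 gives

$$
\mathrm{Var}(D\,|\,x,y)\le\tfrac14V\det H+\tfrac{17}{32}V^2. \tag{11}
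$$

It remains to average over the seeds. The quantity $\det H/4$ is Eq. 5 evaluated for two copies of $\bar\rho=(\rho+\rho')/2$, and

$$
1-\mathrm{Tr}\bar\rho^2=\Delta-\tfrac14\mathrm{Tr}(\rho-\rho')^2\le\Delta .
$$

Eq. 7 therefore gives $\langle(\det H)^2\rangle^{1/2}\le8\Delta$. Eq. 6 and the independence of $x$ and $y$ give $\langle T^l\rangle\le2^l(l+1)!$, so for $k\ge4$,

$$
\langle V^2\rangle^{1/2}\le\frac{\sqrt{24}}k+\frac4{k^2}+\sqrt{1920}\,\chi^2\le2\xi .
$$

We apply the Cauchy–Schwarz inequality to Eq. 11 and add $\mathrm{Var}J\le3\Delta^2$. The result is $\mathrm{Var}D\le3\Delta^2+4\Delta\xi+\frac{17}8\xi^2$, which proves Eq. 10.

#### 2.3.2. Exposure of the Full Measurement

Let $\tau=(Y_++Y_-)/2$, and define $\tau'$ likewise. Eqs. 6 and 8 show that each has mean $1$ and variance at most $1/2+\xi/4$. With bars denoting averages over $m$ independent rounds, our estimate is

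$$
\hat\Delta=\frac{\bar D}{\bar\tau\,\bar\tau'}. \tag{12}
$$

For one source, the scale $gn$ cancels from both the feedback and Eq. 12, so no absolute calibration is needed. For two sources we take the ratio of their brightnesses as known.

Take $\chi=0$, $n=18/(g_0\delta)$ and $m=\lceil400/\epsilon^2\rceil$. Then $k\ge3/\delta$ and $\xi\le\delta$. Put $\Delta_*=\max\{\Delta,\delta\}$. By Chebyshev's inequality at three standard deviations, the bounds

$$
|\bar D-\Delta|\le\frac{10.4\,\Delta_*}{\sqrt m},\qquad|\bar\tau-1|\le\frac3{\sqrt m},\qquad|\bar\tau'-1|\le\frac3{\sqrt m}
$$

hold together with probability at least $2/3$. Since $m\ge6400$, they imply $\bar\tau\bar\tau'\ge0.92$ and $|\bar\tau\bar\tau'-1|\le6.2/\sqrt m$. It follows that $|\hat\Delta-\Delta|\le20\Delta_*/\sqrt m\le\epsilon\Delta_*$.

Each round has 24 readings. The technique is therefore a $(\delta,\epsilon)$-measurement with

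$$
N=48m,\qquad E\le48\,dnm,\qquad M\le\frac{870\,m}\delta=O\!\left(\frac1{\delta\epsilon^2}\right). \tag{13}
$$

This proves the upper bound in Eq. 4.

#### 2.3.3. Calibration and Seed Power

Suppose that the shaper delivers $Lz$ instead of $z$, where $L$ is fixed but unknown and has singular values between $l_-$ and $l_+$. We then measure the impurity of the normalized matrix $L^\dagger\rho L$. By the min–max principle, its eigenvalues before normalization lie between $l_-^2\lambda_j$ and $l_+^2\lambda_j$. Since

$$
1-P=\frac{2\sum_{i<j}\lambda_i\lambda_j}{(\sum_j\lambda_j)^2},
$$

the impurity changes by at most a factor $(l_+/l_-)^4$. An unknown seed chirp thus has no effect on a purity measurement, and an uneven seed spectrum cannot make a factorable source appear correlated.

The seed energy of a reading may also be divided among as many as $1/g$ pulses, with equally many unseeded pulses. By Eq. 1, this leaves Eq. 8 valid.

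As an illustration, take $\mu=10^{-3}$, as in Ref. [1], and assume $\eta=0.1$, $d=100$ and $\Delta=\delta=10^{-3}$. A reading then takes $10^4$ seed pulses of about 0.4 pJ at 810 nm. By Eq. 10, 1200 rounds give $\bar D$ a standard deviation of at most $10^{-4}$, using about $6\times10^8$ pump pulses. Poisson statistics would require more than $10^{16}$ pulses for the same error in $g^{(2)}$.

## 3. Limits on Purity Measurement

### 3.1. Information Available from the Source

We now allow any strategy with $N$ uses of the source. The seeds may be nonclassical and entangled with a quantum memory. Arbitrary operations are allowed between uses, including reinjection of the transmitted light, which counts towards $E$. Unseeded techniques are the case $E=0$.

Fix the Schmidt modes and vary the parameters $r_j$ at rates $\theta_j$. Let $E_j$ be the mean number of photons injected into mode pair $j$ over the whole experiment. We claim that the final state has a purification $\Psi$ whose derivative obeys

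$$
\|\dot\Psi\|^2\le h\eta\sum_j\theta_j^2(E_j+2N), \tag{14}
$$

where

$$
h=\begin{cases}1+2\mu&\text{if the signal input is vacuum,}\\ 2(1+2\mu)/(1-\eta)^2&\text{for arbitrary inputs and }\eta<1.\end{cases}
$$

The derivation uses the purification method of noisy quantum metrology [16,17]. Consider one use of one mode pair. Write $K(a,b)=a^\dagger b^\dagger-ab$ and $U=e^{rK(a,b)}$. Loss mixes $a$ and $b$ with vacuum modes $c$ and $e$, and discards

$$
a_L=\sqrt{1-\eta}\,a+\sqrt\eta\,c,\qquad b_L=\sqrt{1-\eta}\,b+\sqrt\eta\,e .
$$

A unitary on the discarded modes is unobservable. For any constant $\kappa$, we may therefore represent the use by the isometry

$$
\mathcal W=e^{-\kappa rK(a_L,b_L)}\,U\,|0,0\rangle_{ce}.
$$

Its derivative with respect to $r$ is

$$
\mathcal W'=e^{-\kappa rK(a_L,b_L)}\Big\{[1-\kappa(1-\eta)]K(a,b)-\kappa\sqrt{\eta(1-\eta)}\,(a^\dagger e^\dagger+b^\dagger c^\dagger)-\kappa\eta\,c^\dagger e^\dagger\Big\}U|0,0\rangle_{ce}.
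$$

Terms with different occupations of $c$ and $e$ are orthogonal. With $\hat n=a^\dagger a+b^\dagger b$, we also have

$$
U^\dagger(\hat n+1)U=(\hat n+1)\cosh2r+(ab+a^\dagger b^\dagger)\sinh2r .
$$

If the signal input is vacuum, choose $\kappa=1$. On such inputs $\mathcal W^\dagger\mathcal W'=0$, and

$$
\mathcal W'^\dagger\mathcal W'=\eta^2(\hat n+1)+\eta(1-\eta)\big[(\hat n+1)\cosh2r+1\big]+\eta^2\le\eta(\hat n+2)\cosh2r .
$$

For arbitrary inputs, choose $\kappa=1/(1-\eta)$. This removes the term $K(a,b)$, so again $\mathcal W^\dagger\mathcal W'=0$. Using $ab+a^\dagger b^\dagger\le\hat n+1$, we find

$$
\mathcal W'^\dagger\mathcal W'=\frac\eta{1-\eta}U^\dagger(\hat n+2)U+\frac{\eta^2}{(1-\eta)^2}\le\frac{2\eta(\hat n+2)\cosh2r}{(1-\eta)^2}.
$$

These bounds also show that the derivatives exist on states of finite mean energy.

Now purify all the other operations of the strategy. Then $\dot\Psi$ has one term for each use of each mode pair. In the inner product of two distinct terms, the isometries after the later derivative cancel and leave a factor $\mathcal W^\dagger\mathcal W'=0$. The squared norms therefore add. Since $\cosh2r_j\le1+2\mu$, Eq. 14 follows.

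### 3.2. Minimum Exposure

Consider sources with one strong mode and a weak uniform background,

$$
\mu_1=\mu_0,\qquad\mu_2=\dots=\mu_d=\frac{\mu_0\nu}{d-1},\qquad0\le\nu\le\tfrac18 .
$$

Their impurity satisfies

$$
\Delta(\nu)=1-\frac{1+\nu^2/(d-1)}{(1+\nu)^2},\qquad 1<\frac{d\Delta}{d\nu}=\frac{2[1-\nu/(d-1)]}{(1+\nu)^3}\le2 .
$$

Take $\nu_1=\delta/2$ and $\nu_0=\delta/2-2\epsilon\delta$. Both impurities are at most $\delta$, and they differ by more than $2\epsilon\delta$. A $(\delta,\epsilon)$-measurement therefore identifies either source with probability at least $2/3$. The final states must have trace distance at least $1/3$, and so $\|\Psi_1-\Psi_0\|\ge1/3$.

Between these sources, the common squeezing parameter of the weak modes changes by an amount whose square is at most

$$
\frac{\mu_0}{d-1}(\sqrt{\nu_1}-\sqrt{\nu_0})^2\le\frac{8\mu_0\epsilon^2\delta}{d-1}.
$$

Integrating Eq. 14 along this path, with $h$ at its largest value, gives

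$$
\frac19\le h\eta\,[E+2N(d-1)]\,\frac{8\mu_0\epsilon^2\delta}{d-1}\le16h\,\epsilon^2\delta M .
$$

Every $(\delta,\epsilon)$-measurement thus requires

$$
M\ge\frac1{144\,h\,\delta\epsilon^2}, \tag{15}
$$

where $h\le3$ for idler seeding and $h\le6/(1-\eta)^2$ in general. Together with Eq. 13, this proves Eq. 4. In the worst case over sources, entangled seeds, quantum memories and even prior knowledge of the Schmidt modes save at most a constant factor.

### 3.3. The Sharp Limit for Bright Seeds

For a given source and a large seed energy, the constant can also be found. Define

$$
\Lambda=\sum_j\sqrt{\lambda_j}\,|\lambda_j-P|,
$$

and suppose that $\Lambda>0$. Since $\partial P/\partial\mu_j=2(\lambda_j-P)/\mu$, we have $|\partial P/\partial r_j|\ge4|\lambda_j-P|\sqrt{\lambda_j/\mu}$.

The quantum Fisher information is at most $4\|\dot\Psi\|^2$. We apply the Cramér–Rao inequality along the direction $\theta_j=(\partial P/\partial r_j)/(E_j+2N)$, and then the Cauchy–Schwarz inequality. For any strategy that seeds only the idler, every locally unbiased estimator obeys

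$$
\mathrm{Var}\hat P\ge\frac4{(1+2\mu)g}\sum_j\frac{\lambda_j(\lambda_j-P)^2}{E_j+2N}\ge\frac{4\Lambda^2}{(1+2\mu)\,g\,(E+2Nd)}. \tag{16}
$$

Coherent seeds and total-power detection approach this limit in two stages. Hold the source fixed and let $E\to\infty$. Regard the purity as the smooth function $P(A)=\mathrm{Tr}A^2/(\mathrm{Tr}A)^2$ of $A=g\rho$.

In the first stage, seed each bin, and each pair of bins at relative phases $0$ and $\pi/2$, with $E^{3/4}$ photons. Subtract an unseeded pulse each time. By Eq. 1, linear inversion of these $d^2$ results gives a Hermitian estimate with $\|\hat A-A\|=O(E^{-3/8})$ in probability. Let $\hat v_j$ and $\hat A_j$ be its eigenvectors and eigenvalues. The gradient of $P$ at $\hat A$ is diagonal in the same basis, with entries

$$
c_j=\frac2{\mathrm{Tr}\hat A}\Big[\frac{\hat A_j}{\mathrm{Tr}\hat A}-P(\hat A)\Big].
$$

In the second stage, seed each $\hat v_j$ with $n_j$ photons. Each seed receives $E^{3/4}$ photons, plus a share of the remaining energy proportional to $|c_j||\hat A_j|^{1/2}$. This gives unbiased estimates $Z_j$ of $A_j=\hat v_j^\dagger A\hat v_j$, with variances at most $(1+2g)(A_j/n_j+2g/n_j^2)$. Set

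$$
\hat P=P(\hat A)+\sum_jc_j(Z_j-\hat A_j).
$$

By Taylor's theorem, $\hat P-P=\sum_jc_j(Z_j-A_j)+O(E^{-3/4})$ in probability. The sum has conditional mean zero. We have $A_j\le|\hat A_j|+\|\hat A-A\|$ and $\sum_j|c_j||\hat A_j|^{1/2}\to2\Lambda/\sqrt g$, so its conditional variance is at most

$$
(1+2g)\,\frac{4\Lambda^2}{gE}\,[1+o(1)]. \tag{17}
$$

Here $N=2(d^2+d)$ is fixed. Eqs. 16 and 17 therefore agree asymptotically to within the factor $(1+2\mu)(1+2g)$, which is below $1.005$ at $\mu=10^{-3}$. At low gain the quantum limit is $4\Lambda^2/(gE)$, for any transmission.

### 3.4. Stimulated Emission without Feedback

Finally, we show that the feedback step is necessary. We use the usual description of stimulated emission tomography, namely the limit $\mu_0\to0$ at fixed $N$ and $g_0E$. The outputs are then coherent states, and $M=g_0E/d$.

Let $f$ be the $d\times d$ joint amplitude, normalized so that $\mu=\mu_0\|f\|^2$ in the Frobenius norm. Idler and signal seeds $\alpha$ and $\alpha'$ stimulate the amplitudes $\sqrt{g_0}f\alpha^*$ and $\sqrt{g_0}f^T\alpha'^*$.

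We allow coherent seeds of total energy at most $E$, any passive linear optics within or between pulses, any coherent reference fields, and ideal photon counters. The settings may be random but may not depend on earlier counts. This includes spectrometer scans and low-gain interferometric schemes such as those of Refs. [2,4,5]. We will show that there are absolute constants $c>0$ and $d_0$ such that, for $d\ge d_0$, every $(\delta,\epsilon)$-measurement of this kind needs

$$
M\ge c\,\min\Big\{\frac{\sqrt d}\delta,\ \frac1{\delta^2\ln^2(1/\delta)}\Big\}. \tag{18}
$$

At fixed $\epsilon$, the ratio of this bound to Eq. 13 diverges as $d$ and $1/\delta$ grow.

#### 3.4.1. Two Families of Sources

Given the settings, the counts are independent Poisson variables with means $|o_i+\ell_i(f)|^2$. Here $o_i$ is a fixed offset and $\ell_i$ is linear. Passive optics cannot increase the stimulated energy, so

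$$
Q(f)\equiv\sum_i|\ell_i(f)|^2\le g_0\sum_{\rm pulses}\big(\|f\alpha^*\|^2+\|f^T\alpha'^*\|^2\big).
$$

The quadratic form $Q$ thus has largest eigenvalue at most $Md$ and trace at most $Md^2$. Detectors with $\ell_i=0$ carry no information and are omitted.

Put $\zeta=\delta/3$. Let the vectors $u,v$ and the matrix $W$ have independent circular Gaussian entries, of variance $1/d$ for the vectors and $\zeta/d^2$ for the matrix. We compare

$$
f=uv^T\qquad\text{with}\qquad f=uv^T+W .
$$

The first family is factorable. As $d\to\infty$, the quantities $\|u\|$, $\|v\|$ and $\|W\|^2/\zeta$ tend to one in probability, while $\|W\|_{\rm op}^2/\zeta\to0$. Both families therefore satisfy our brightness assumption with probability tending to one.

In the second family, the Eckart–Young theorem places the squared distance of $f$ from the rank-one matrices between $\|W\|^2-2\|W\|_{\rm op}^2$ and $\|W\|^2$. The largest Schmidt weight therefore obeys $1-\lambda_1=[1+o(1)]\zeta/(1+\zeta)$, uniformly in $\delta$. Since

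$$
2\lambda_1(1-\lambda_1)\le\Delta\le2(1-\lambda_1),
$$

we have $\delta/2<\Delta<\delta$ with probability tending to one. Comparing $\hat\Delta$ with $\delta/4$ then distinguishes the families. Their data must consequently have total variation distance at least $1/4$ for large $d$.

#### 3.4.2. Distinguishability of the Counts

We reveal $u$ and $v$ to the experimenter, which can only help. Let $p_0$ and $p_1$ be the resulting count distributions, with $W$ averaged out in $p_1$. Define

$$
\beta_i=o_i+\ell_i(uv^T),\qquad w_i=\ell_i(W),\qquad\gamma_i=\langle|w_i|^2\rangle,
$$

$$
m_i=|\beta_i|^2+\gamma_i,\qquad\Gamma=\sum_i\gamma_i^2/m_i .
$$

The trace bound on $Q$ gives $\sum_i\gamma_i\le\zeta M$. We compare both distributions with $R$, the product of Poisson laws with means $m_i$. The relative entropy between Poisson laws with means $a$ and $b$ is at most $(a-b)^2/b$, so $\mathrm{KL}(p_0\|R)\le\Gamma$.

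For a given $W$, the means $I_i=|\beta_i+w_i|^2$ satisfy

$$
I_i-m_i=2\,\mathrm{Re}(\beta_i^*w_i)+(|w_i|^2-\gamma_i). \tag{19}
$$

The two terms have zero mean and are uncorrelated, with variances $2|\beta_i|^2\gamma_i$ and $\gamma_i^2$. The mutual information between $W$ and the counts is at most the mean relative entropy of the conditional count distribution from $R$. It is therefore at most $2\sum_i\gamma_i\le2\zeta M$.

A distribution with mean $\hat W$ has relative entropy at least $d^2\|\hat W\|^2/\zeta$ from our Gaussian prior. Apply this to the posterior given the counts, whose average relative entropy from the prior is the mutual information. The posterior mean $\hat W$ then satisfies

$$
\langle Q(\hat W)\rangle\le Md\,\langle\|\hat W\|^2\rangle\le\frac{2\zeta^2M^2}d. \tag{20}
$$

We next use the Poisson logarithmic Sobolev inequality of Bobkov and Ledoux [18], in its product form. For a positive function $F$ of the counts with $\langle F\rangle_R=1$, it states that

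$$
\langle F\ln F\rangle_R\le\sum_im_i\big\langle(F^{(i)}-F)^2/F\big\rangle_R ,
$$

where $F^{(i)}$ is $F$ with count $i$ increased by one. For $F=p_1/R$, Bayes' rule gives $F^{(i)}/F=\hat I_i/m_i$, where $\hat I_i$ is the posterior mean of $I_i$. Eqs. 19 and 20 and Jensen's inequality then yield

$$
\mathrm{KL}(p_1\|R)\le\sum_i\frac{\langle(\hat I_i-m_i)^2\rangle}{m_i}\le8\langle Q(\hat W)\rangle+2\Gamma\le\frac{16\zeta^2M^2}d+2\Gamma .
$$

It remains to average $\Gamma$ over $u$ and $v$. This step expresses the fact that a detector chosen in advance is rarely dark. At fixed $v$, the amplitude $\beta_i$ is a displaced circular Gaussian of variance $\gamma_iZ/\zeta$. As a function of $v$, $Z$ is a convex combination of independent unit exponential variables. The conditional density of $|\beta_i|^2$ is at most $\zeta/(\gamma_iZ)$, so

$$
\langle\gamma_i/m_i\rangle_u\le\phi(Z/\zeta),\qquad\phi(y)=\int_0^1\frac{dx}{1+xy}=\frac{\ln(1+y)}y .
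$$

Because $\phi$ is convex, replacing $Z$ by a single exponential variable can only increase the average. That variable has density at most one and $\phi$ is decreasing, so

$$
\langle\gamma_i/m_i\rangle_{u,v}\le\int_0^1\phi(z/\zeta)\,dz\le\zeta\Big(1+\int_1^{1/\zeta}\frac{1+\ln y}y\,dy\Big)\le\zeta\ln^2(e/\zeta).
$$

Hence $\langle\Gamma\rangle\le M\zeta^2\ln^2(e/\zeta)$. By Pinsker's inequality and the triangle inequality, the average total variation distance between $p_0$ and $p_1$ is at most

$$
\sqrt{\langle\Gamma\rangle/2}+\sqrt{8\zeta^2M^2/d+\langle\Gamma\rangle}.
$$

These bounds hold for every choice of settings, and so also for random settings. The distance can reach $1/4$ only if $\zeta^2M^2/d$ or $M\zeta^2\ln^2(e/\zeta)$ exceeds an absolute constant. This proves Eq. 18.

## 4. Conclusions

**Table 1.** Cost of a $(\delta,\epsilon)$-measurement, with constant factors omitted.

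| Technique | Pump pulses $N$ | Exposure $M$ | Basis |
|---|---|---|---|
| Correlation function | $1/(g^2\delta^2\epsilon^2)$ | $1/(g\delta^2\epsilon^2)$ | Counting estimate |
| Two-source HOM | $1/(\eta^2g^2\delta\epsilon^2)$ | $1/(\eta^2g\delta\epsilon^2)$ | Counting estimate |
| Heralded photons measured singly | at least $\sqrt d/(g\epsilon)$ | at least $\sqrt d/\epsilon$ | Ref. [10], small $\epsilon$ |
| Coherent seeds without feedback, low gain | – | at least $\min\{\sqrt d/\delta,\ (\delta\ln\delta)^{-2}\}$ | Eq. 18 |
| **Dark seed** | $1/\epsilon^2$ | $1/(\delta\epsilon^2)$ | Eq. 13 |
| Any strategy of Sec. 3.1 | – | at least $1/(\delta\epsilon^2)$ | Eq. 15 |

Table 1 compares the techniques that can determine the purity including the joint phase. The first two rows are Poisson estimates for the standard setups, whose useful events occur with probabilities of order $g^2$ and $\eta^2g^2$ per pulse. The third row follows from Ref. [10] because Eq. 3 implies an additive error of at most $\epsilon$ for every state. The dark-seed technique combines the brightness of stimulated emission with the phase sensitivity of the two-pair measurements, and no strategy has a better worst-case scaling of exposure.

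These results have several limitations. The constants in Eqs. 13 and 15 are not optimized and are far apart, so Table 1 compares scaling. The sharp comparison is that of Eqs. 16 and 17. The exposure omits the time needed to reprogram the shaper, which may dominate in practice. We have assumed a linear shaper and detector, and loss that acts after generation; distributed loss requires a more general source model [19]. As in other stimulated measurements, backgrounds such as Raman scattering must be characterized separately.

A joint spectral measurement remains the natural choice for finding the cause of a correlation. When the aim is to verify or optimize a nearly factorable source, or to predict how well two sources will interfere, a shaped seed, a single detector and one step of feedback are sufficient.
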